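\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Specular reflection in Lipschitz domains]{Harnack inequality for kinetic equations with specular reflection in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local boundedness and a scale-invariant Harnack inequality, up to the boundary, for kinetic Fokker--Planck equations with bounded measurable coefficients and specular reflection on a Lipschitz wall. Such a wall cannot be removed by a mirror extension. We regard it as a force and bound its total impulse, which yields a kinetic Sobolev inequality up to the boundary. Two applications follow. In a convex polyhedron, solutions are continuous at the grazing points of all edges and corners, and they are all continuous up to the boundary if and only if every dihedral angle has the form $\pi/k$. In a bounded connected Lipschitz domain, bounded solutions of the Kramers equation relax pointwise at an exponential rate.
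\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and its background}

This article is about the kinetic Fokker--Planck equation
\begin{equation}\label{eq:main}
\partial_t f+v\cdot\nabla_x f=\nabla_v\cdot(A\nabla_v f)+B\cdot\nabla_v f,
\qquad x\in\Omega\subset\R^d,\ v\in\R^d,
\end{equation}
for particles that bounce elastically off the boundary:
\begin{equation}\label{eq:spec}
f(t,x,v)=f(t,x,\cR_xv),\qquad x\in\partial\Omega,\qquad \cR_xv=v-2(v\cdot n)n .
\end{equation}
Here $n=n(x)$ is the outer unit normal. The symmetric matrix $A$ and the vector $B$ are measurable functions of $(t,x,v)$ with
\begin{equation}\label{eq:ell}
0<\lambda I\le A\le\Lambda I,\qquad |B|\le\Lambda .
\end{equation}

Away from the boundary, the De Giorgi--Nash--Moser theory of \eqref{eq:main} is well established. Local boundedness is due to Pascucci and Polidoro \cite{pp}. H\"older continuity was proved by Wang and Zhang \cite{wz}, and by a different method by Imbert and Mouhot \cite{im}. The Harnack inequality is due to Golse, Imbert, Mouhot and Vasseur \cite{gimv}. We refer to \cite{imbert} for an account.

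For parabolic equations with the Neumann condition, the same theory holds up to any Lipschitz boundary: one flattens the boundary by a bi-Lipschitz map and extends the solution evenly. The kinetic version of this argument was used by Guo, Hwang, Jang and Ouyang \cite{ghjo}, by Dong, Guo and Yastrzhembskiy \cite{dgy} and by Zhu \cite{zhu}. It requires a boundary of class $C^{1,1}$ at least, because velocities are transformed by the differential of the flattening map, and the curvature then enters the equation as a force. Higher regularity was obtained by Ros-Oton and Weidner \cite{rw}, and ultracontractivity by Carrapatoso and Mischler \cite{cm}, again in smooth domains. Absorbing walls are treated in \cite{silvestre,zhu}.

This leaves out a generic triangle, and also the configuration space of a system of hard spheres, which has corners at multiple contacts. The question is how much of the theory survives under the Lipschitz hypothesis of the parabolic case. We show that the upper bound and the Harnack inequality survive in full, and that continuity does not.

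\medskip

We write $T=\partial_t+v\cdot\nabla_x$. A \emph{box} is a set $Q=I\times(\Omega\cap U)\times B_V$, where $I$ is a bounded open interval, $U$ is bounded and open, and $B_V=\{|v|<V\}$. Its \emph{wall} is $\Sigma=I\times(\partial\Omega\cap U)\times B_V$. A \emph{solution} in $Q$ is a function with $f,\nabla_vf\in L^2(Q)$ which satisfies \eqref{eq:main} in distributions and whose trace (Lemma~\ref{lem:trace}) satisfies \eqref{eq:spec} almost everywhere on $\Sigma$. In an unbounded set, this is required in every box whose time interval is relatively compact. Solutions are continuous away from the wall, and we use the continuous representative.

For the local statements, we assume that
\begin{equation}\label{eq:graph}
\Omega=\{x_d>\varphi(x')\},\qquad \operatorname{Lip}\varphi\le L,\qquad 0\in\overline\Omega,
\end{equation}
and we set $D_r=(\Omega\cap B_{r^3})\times B_r$ and $Q_r=(-r^2,r^2)\times D_r$. A constant is \emph{universal} if it depends only on $d,\lambda,\Lambda,L$.

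\begin{theorem}[Harnack inequality]\label{thm:harnack}
Assume \eqref{eq:ell} and \eqref{eq:graph}. There are $R=R(L)>2$ and a universal $C$ such that every non-negative solution in $Q_R$ satisfies
\[
\sup_{(-3,-2)\times D_1}f\le C\inf_{(-1,1)\times D_1}f .
\]
\end{theorem}

\begin{theorem}[Boundedness, and continuity at rest]\label{thm:rest}
Assume \eqref{eq:ell} and \eqref{eq:graph}. There are universal $C,\alpha>0$ such that every solution in $Q_1$ satisfies
\[
\sup_{Q_{1/2}}|f|\le C\|f\|_{L^2(Q_1)},\qquad
\osc_{Q_r}f\le Cr^\alpha\|f\|_{L^2(Q_1)}\quad(0<r\le\tfrac12).
\]
\end{theorem}

\begin{remark}\label{rem:scale}
The function $f(\tau t,\tau Vx,Vv)$ is a solution in a dilated domain, with the same $L$ and with coefficients $\tau V^{-2}A$ and $\tau V^{-1}B$. The choice $(\tau,V)=(r^2,r)$, $r\le1$, preserves \eqref{eq:ell}, so the estimates are scale invariant. Taking $V$ large and $\tau$ small extends the upper bound and the Harnack inequality to any bounded set of velocities.
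\end{remark}

The restriction to zero velocity in the oscillation estimate cannot be dropped.

\begin{theorem}[Convex polyhedra]\label{thm:poly}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open convex polyhedron, and consider solutions in $I\times\Omega\times\R^d$.
\begin{enumerate}
\item[(a)] Let $t_0\in I$, $x_0\in\partial\Omega$, and let $v_0$ be parallel to the smallest face containing $x_0$. Then the oscillation of any solution on
\[
\{|t-t_0|<r^2,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\}
\]
is $O(r^\alpha)$ as $r\to0$, where $\alpha=\alpha(\lambda,\Lambda,\Omega)>0$.
\item[(b)] If every dihedral angle has the form $\pi/k$ with $k$ an integer, every solution is locally H\"older continuous in $I\times\overline\Omega\times\R^d$.
\item[(c)] Otherwise there is a bounded solution, with $A$ the identity and $B=0$, on some time interval, which has no continuous extension to the boundary.
\end{enumerate}
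\end{theorem}

\begin{theorem}[Relaxation]\label{thm:relax}
Let $\Omega$ be a bounded connected Lipschitz domain. There are $C,\mu>0$, depending only on $\Omega$, with the following property. For every bounded solution of
\begin{equation}\label{eq:kramers}
Tf=\Delta_vf-v\cdot\nabla_vf\quad\text{in }(0,\infty)\times\Omega\times\R^d
\end{equation}
with specular reflection, there is a constant $f_\infty$ such that
\[
|f(t,x,v)-f_\infty|\le Ce^{-\mu t}(1+|v|^2)\|f\|_{L^\infty}.
\]
\end{theorem}

Up to the sign of $v$, \eqref{eq:kramers} is the backward equation of the Langevin dynamics. The configuration space of $N$ hard discs of radius $r$ in a rectangle is a connected Lipschitz domain when $Nr$ is small \cite{dlm}, and elastic collisions are specular reflections on its boundary. Theorem~\ref{thm:relax} therefore applies to this system. Exponential decay in $L^2$ was known in smooth domains \cite{bcmt} and in convex ones \cite{el}.

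The new step is Lemma~\ref{lem:sobolev}. Multipliers linear in $v$ are known to control traces with the weight $(v\cdot n)^2$ \cite{mischler,cm}, whereas Green's formula contains the larger weight $|v\cdot n|$. We observe that the specular symmetry supplies the missing factor, at the price of one $v$-derivative of the test function. Hypoellipticity can absorb this derivative, and the argument never differentiates $n$.

The other tools are borrowed. The constant-coefficient fundamental solution is used as in \cite{pp}. The passage to the Harnack inequality follows Bombieri and Giusti \cite{bg} and Moser \cite{moser}; this route was taken for kinetic equations without boundary in \cite{dmnz}. The proof of Theorem~\ref{thm:relax} adapts the argument of Hairer and Mattingly \cite{hm} for Harris' theorem. Part (b) of Theorem~\ref{thm:poly} is the usual mirror extension. The angle condition is also the one under which the billiard flow is continuous \cite{lange}.

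\subsection{Plan of the article}

Section~\ref{sec:gain} contains the gain of integrability up to the wall and the resulting upper bounds. Theorems~\ref{thm:harnack} and \ref{thm:rest} are proved in Section~\ref{sec:harnack}, Theorem~\ref{thm:poly} in Section~\ref{sec:poly}, and Theorem~\ref{thm:relax} in Section~\ref{sec:relax}. Traces and a comparison principle are dealt with in the Appendix.

\section{Gain of integrability up to the wall}\label{sec:gain}

In this section $\Omega$ is as in \eqref{eq:graph}, and we fix
\[
\kappa=1+\frac1{4d+2}.
\]
For $P=(t_1,t_2)\times(\Omega\cap B_a)\times B_b$, we denote by $P^\delta$ the box obtained by replacing $t_1,t_2,a,b$ with $t_1-\delta,t_2+\delta,a+\delta,b+\delta$. We always assume that $\delta\le1$ and that $P^\delta\subset\{|t|,|x|,|v|<4\}$.

\begin{theorem}[Gain of integrability]\label{thm:gain}
Let $f$ be a solution in $P^\delta$, and let $\beta\in C^2(\R)$ be non-negative with $\beta''$ bounded. Assume that, on an interval containing the range of $f$, the function $\beta''$ does not change sign and $(\beta')^2\le K\beta|\beta''|$. Then, with $C$ universal,
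\[
\|\beta(f)\|_{L^\kappa(P)}\le C(1+K)\,\delta^{-2}\,\|\beta(f)\|_{L^1(P^\delta)} .
\]
\end{theorem}

The proof combines the energy estimate with a Sobolev inequality. Both use the following form of Green's formula, which is proved in the Appendix.

\begin{lemma}[Traces]\label{lem:trace}
Let $Q=I\times(\Omega\cap U)\times B_V$ be a box in a Lipschitz domain. Assume that $f,\nabla_vf,S,s\in L^2(Q)$ and $Tf=\nabla_v\cdot S+s$ in $Q$. Then there is a unique measurable function $\gamma f$ on $\Sigma$ such that
\begin{equation}\label{eq:green}
\int_Q\Big[\beta(f)T\phi-\beta'(f)S\cdot\nabla_v\phi-\beta''(f)(S\cdot\nabla_vf)\phi+\beta'(f)s\phi\Big]
=\int_\Sigma\beta(\gamma f)\,\phi\;v\cdot n
\end{equation}
for all $\phi\in C^1_c(I\times U\times B_V)$ and all $\beta\in C^2(\R)$ with $\beta,\beta',\beta''$ bounded. The map $f\mapsto\gamma f$ is linear, and $\gamma f=f$ wherever $f$ is continuous up to the wall.
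\end{lemma}

\subsection{The impulse of the wall}

In the next lemma, $\Sigma=\R\times\partial\Omega\times\R^d$ and $\Sigma_+=\Sigma\cap\{v\cdot n>0\}$.

\begin{lemma}[A Sobolev inequality]\label{lem:sobolev}
Let $H$ be a bounded function on $\R\times\Omega\times\R^d$, and let $H_\Sigma\ge0$ be a bounded function on $\Sigma$ satisfying \eqref{eq:spec}. Let $\nabla_vH$, $S$ and $h$ be integrable. Assume that all these functions vanish outside $\{|t|,|x|,|v|\le4\}$, and that
\begin{equation}\label{eq:weakH}
\int\big(H\,T\phi-S\cdot\nabla_v\phi+h\phi\big)=\int_\Sigma H_\Sigma\,\phi\;v\cdot n
\end{equation}
for all smooth $\phi$. Then
\[
\|H\|_{L^\kappa}\le C(d,L)\big(\|\nabla_vH\|_{L^1}+\|S\|_{L^1}+\|h\|_{L^1}\big).
\]
\end{lemma}

\begin{proof}
Let $M$ denote the sum of the three norms on the right.

\smallskip\noindent
\textbf{The boundary term.} The map $\cR_x$ preserves Lebesgue measure and changes the sign of $v\cdot n$. Hence
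\begin{equation}\label{eq:fold}
\int_\Sigma H_\Sigma\,\phi\;v\cdot n=\int_{\Sigma_+}H_\Sigma\,(v\cdot n)\big[\phi(t,x,v)-\phi(t,x,\cR_xv)\big].
\end{equation}
Take first $\phi=v_d$. Then $T\phi=0$, and the bracket equals $2(v\cdot n)n_d$. Since $n_d\le-(1+L^2)^{-1/2}$ and $H_\Sigma\ge0$, we get from \eqref{eq:weakH}
\begin{equation}\label{eq:impulse}
2\int_{\Sigma_+}H_\Sigma\,(v\cdot n)^2\le\sqrt{1+L^2}\,\big(\|S\|_{L^1}+4\|h\|_{L^1}\big).
\end{equation}
For a general $\phi$, the bracket in \eqref{eq:fold} is at most $2(v\cdot n)\|\nabla_v\phi\|_\infty$ in absolute value. By \eqref{eq:weakH} and \eqref{eq:impulse},
\begin{equation}\label{eq:Tphi}
\Big|\int H\,T\phi\Big|\le CM\big(\|\phi\|_\infty+\|\nabla_v\phi\|_\infty\big),
\end{equation}
where the suprema are taken over $|t|\le4$. No boundary condition is imposed on $\phi$.

\smallskip\noindent
\textbf{Duality.} Let $\Gamma_\tau(y,w)$ be the density of $\sqrt2\,(\int_0^\tau W_\sigma\,d\sigma,W_\tau)$, where $W$ is a Brownian motion in $\R^d$. It is a non-degenerate Gaussian, and $\Gamma_\tau(y,w)=\tau^{-2d}\Gamma_1(\tau^{-3/2}y,\tau^{-1/2}w)$. Given $\psi\in C_c^\infty((-5,5)\times\R^{2d})$, set
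\[
\phi(t,x,v)=\int_0^\infty\!\!\iint\Gamma_\tau(y,w)\,\psi(t+\tau,x+\tau v+y,v+w)\,dy\,dw\,d\tau .
\]
This function is smooth and solves $T\phi+\Delta_v\phi=-\psi$ in the whole space. For $|t|\le4$, only $\tau\le9$ contributes. The gradient $\nabla_v\phi$ is given by the same formula with the kernel $-(\tau\nabla_y+\nabla_w)\Gamma_\tau$. By scaling,
\[
\|\Gamma_\tau\|_{L^\kappa}^\kappa=C\tau^{-2d(\kappa-1)},\qquad
\|(\tau\nabla_y+\nabla_w)\Gamma_\tau\|_{L^\kappa}^\kappa=C\tau^{-\kappa/2-2d(\kappa-1)} .
\]
Both are integrable on $(0,9)$, because $\frac\kappa2+2d(\kappa-1)=\frac12+\frac{4d+1}{8d+4}<1$. H\"older's inequality gives $\|\phi\|_\infty+\|\nabla_v\phi\|_\infty\le C\|\psi\|_{L^{\kappa'}}$. With \eqref{eq:Tphi}, we conclude that
\[
\Big|\int H\psi\Big|=\Big|-\int H\,T\phi+\int\nabla_vH\cdot\nabla_v\phi\Big|\le CM\|\psi\|_{L^{\kappa'}} .\qedhere
\]
\end{proof}

\begin{remark}
The lemma is false for the bounce-back law $H(t,x,v)=H(t,x,-v)$, even in the quadrant $\{x_1,x_2>0\}$. Let $\theta,\chi,\psi$ be non-negative bump functions, with $\chi(0)=1$ and with $\psi$ even and supported in $\{v_1v_2<0\}$. Set
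\[
H=\theta(t)\,\psi(v)\,\chi\big((|v_2|x_1+|v_1|x_2)/\eps\big).
\]
Then $TH=\theta'\psi\chi$, and $\|TH\|_{L^1}+\|\nabla_vH\|_{L^1}=O(\eps^2)$, whereas $\|H\|_{L^\kappa}$ is of order $\eps^{2/\kappa}$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:gain}}

\begin{proof}
Since $\beta\ge0$ and $\beta''$ is bounded, we have $(\beta')^2\le2\|\beta''\|_\infty\beta$. It follows that the functions $\beta_k=k\tanh(\beta/k)$ are admissible in Lemma~\ref{lem:trace}, that $\beta_k\le\beta$ and $|\beta_k'|\le|\beta'|$, and that $\beta_k''$ is bounded uniformly in $k$. Moreover $\beta_k,\beta_k',\beta_k''$ converge pointwise to $\beta,\beta',\beta''$.

Let $\eta=\eta(t,x,|v|)$ be a smooth cut-off function, with $0\le\eta\le1$ and $|T\eta|+|\nabla_v\eta|\le C/\delta$, which equals $1$ on $P$ and is an admissible test function for $P^\delta$. Set
\[
M=\int_{P^\delta}\beta(f),\qquad E=\int\eta^2|\beta''(f)||\nabla_vf|^2,\qquad F=\int\eta\,|\beta'(f)||\nabla_vf| .
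\]
These quantities are finite, and $F^2\le KME$. Apply \eqref{eq:green} with $\beta_k$ and $\phi=\eta^2$. The boundary term vanishes by \eqref{eq:spec}, since $|\cR_xv|=|v|$. Letting $k\to\infty$ and using that $\beta''(f)$ has a fixed sign, we find $\lambda E\le C\delta^{-1}(M+F)$. Therefore
\begin{equation}\label{eq:energy}
E\le C(1+K)\delta^{-2}M,\qquad F\le C(1+K)\delta^{-1}M .
\end{equation}

Now apply \eqref{eq:green} with $\beta_k$ and the test function $\eta^2\phi$. We obtain \eqref{eq:weakH} with $H=\eta^2\beta_k(f)$, $H_\Sigma=\eta^2\beta_k(\gamma f)$, $S=\eta^2\beta_k'(f)A\nabla_vf$ and
\[
h=\beta_k(f)T(\eta^2)-\beta_k'(f)A\nabla_vf\cdot\nabla_v(\eta^2)-\eta^2\beta_k''(f)A\nabla_vf\cdot\nabla_vf+\eta^2\beta_k'(f)B\cdot\nabla_vf .
\]
By dominated convergence,
\[
\limsup_{k\to\infty}\big(\|\nabla_vH\|_{L^1}+\|S\|_{L^1}+\|h\|_{L^1}\big)\le C\big(\delta^{-1}(M+F)+E\big).
\]
The theorem follows from Lemma~\ref{lem:sobolev}, \eqref{eq:energy} and Fatou's lemma.
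\end{proof}

\subsection{Upper bounds for powers of a solution}

Put $N=2\kappa/(\kappa-1)$ and $\mathcal P=\{\kappa^{j+1/2}:j\in\Z\}$.

\begin{lemma}[Moser iteration]\label{lem:moser}
Let $f$ be a solution in $P^\delta$. Then
\begin{equation}\label{eq:sup2}
\sup_Pf^2\le C\delta^{-N}\int_{P^\delta}f^2 .
\end{equation}
If $f$ lies between two positive constants and $|p|\in\mathcal P$, then
\begin{equation}\label{eq:supp}
\sup_Pf^p\le C\delta^{-N}\int_{P^\delta}f^p .
\end{equation}
The constant $C$ is universal. In particular it does not depend on $p$.
\end{lemma}

\begin{proof}
Let $q\ge2$ and $m>0$. Define $\beta$ by $\beta(0)=\beta'(0)=0$ and $\beta''(r)=q(q-1)\min(|r|,m)^{q-2}$. Then $(\beta')^2\le2\beta\beta''$. Indeed, this is clear for $|r|\le m$, and $2\beta\beta''-(\beta')^2$ is constant for $|r|\ge m$. Apply Theorem~\ref{thm:gain} and let $m\to\infty$. By monotone convergence,
\begin{equation}\label{eq:step}
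\big\||f|^q\big\|_{L^\kappa(P)}\le C\delta^{-2}\big\||f|^q\big\|_{L^1(P^\delta)} .
\end{equation}

If $f$ lies between two positive constants, we may instead take $\beta(r)=r^q$ on its range, with $K=|q/(q-1)|$. This is at most $\sqrt\kappa/(\sqrt\kappa-1)$ when $|q|\in\mathcal P$. So \eqref{eq:step} also holds for these $q$, with a universal constant.

Iterate \eqref{eq:step} with $q=p\kappa^j$, shrinking the box by $2^{-j-1}\delta$ at step $j\ge0$. Since
\[
\prod_{j\ge0}\big(C4^{j+1}\delta^{-2}\big)^{\kappa^{-j}}=C'\delta^{-N},
\]
we get \eqref{eq:sup2} for $p=2$ and \eqref{eq:supp} for $|p|\in\mathcal P$.
\end{proof}

\section{The Harnack inequality}\label{sec:harnack}

Since \eqref{eq:supp} holds for arbitrarily small $|p|$, a weak bound on $\log f$ is enough to conclude. We obtain it from the interior theory, without using the boundary condition.

\subsection{Chains inside the domain}

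We use the interior Harnack inequality of \cite{gimv} in the following form. There are $C_H>1$ and $\Delta,\theta\in(0,1)$, depending only on $d,\lambda,\Lambda$, with this property. If $r\le1$ and $f\ge0$ solves \eqref{eq:main} in a neighbourhood of the closure of
\begin{equation}\label{eq:slant}
\{t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\},
\end{equation}
then
\begin{equation}\label{eq:interior}
f(t_0-\Delta r^2,x,v)\le C_Hf(t_0,x_0,v_0)
\end{equation}
whenever $|v-v_0|<\theta r$ and $|x-x_0+\Delta r^2v_0|<\theta^3r^3$.

Let $P_-=(-3,-2)\times D_1$ and $P_+=(-1,1)\times D_1$. Let $z_*=(-\frac32,x_*,0)$ with $x_*=(2L+3)e_d$.

\begin{lemma}[Logarithmic estimate]\label{lem:log}
There is $R=R(L)$ such that, if $f$ is a positive solution in $Q_R$ with $f(z_*)=1$, then for all $s>0$
\[
\big|P_-^{1/4}\cap\{\log f>s\}\big|+\big|P_+^{1/4}\cap\{\log f<-s\}\big|\le Cs^{-1/2},
\]
with $C$ universal.
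\end{lemma}

\begin{proof}
Let $0<\rho\le\frac12$, and let $(t,x,v)\in P_-^{1/4}$ with $\dist(x,\partial\Omega)\ge\rho$. We join this point to $z_*$ by a $C^{1,1}$ path $X$ on $[t,-\frac32]$, with $X(t)=x$ and $\dot X(t)=v$. The time available is at least $\frac14$.

First, brake uniformly to rest in time $\rho/8$. This moves the position by at most $\rho/8$. Next, move from rest to rest in the direction $e_d$, up to the height $2L+3$, in time $\frac1{16}$. This does not decrease the distance to $\partial\Omega$. Then move horizontally to $x_*$, from rest to rest, in time $\frac1{16}$, and wait there. Along this path,
\[
|X|+|\dot X|\le C_L,\qquad |\ddot X|\le C_L/\rho,\qquad \dist(X,\partial\Omega)\ge c_L\rho ,
\]
with constants depending only on $L$. We choose $R$ large in terms of $C_L$.

Let $c$ be a small universal constant. Pick $r\in[c\rho/2,c\rho]$ such that the duration of the path is a multiple of $\Delta r^2$. The closures of the cylinders \eqref{eq:slant} based at the points $(\tau,X(\tau),\dot X(\tau))$ lie in $Q_R$. Over a time step $\Delta r^2$, the velocity changes by at most $C_Lr^2/\rho<\theta r$, and the position deviates from free motion by at most $C_Lr^4/\rho<\theta^3r^3$. So \eqref{eq:interior} applies at each of the $O(\rho^{-2})$ steps, and
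\[
\log f(t,x,v)\le C\rho^{-2}.
\]

If instead $(t,x,v)\in P_+^{1/4}$, we build the same kind of path from $(x,-v)$ and run it backwards, so that it leads from $z_*$ to $(t,x,v)$. This gives $\log f(t,x,v)\ge-C\rho^{-2}$.

Finally, the part of $P_\pm^{1/4}$ where $\dist(x,\partial\Omega)<\rho$ has measure at most $C\rho$. For large $s$, take $\rho=(C/s)^{1/2}$. For bounded $s$ there is nothing to prove.
\end{proof}

\subsection{Proof of Theorems \ref{thm:harnack} and \ref{thm:rest}}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
By \eqref{eq:sup2}, $f$ is bounded on $P_\pm^{1/4}$. After adding a small constant and normalizing, we may assume that $f$ is bounded below by a positive constant and that $f(z_*)=1$. Let $(w,P)$ be either $(f,P_-)$ or $(1/f,P_+)$. It suffices to bound $\sup_Pw$ by a universal constant.

For $0\le\sigma\le\frac14$, set $m(\sigma)=\sup_{P^\sigma}\log_+w<\infty$. Let $0\le\sigma<\sigma+\delta\le\frac14$, write $m'=m(\sigma+\delta)$, and suppose that $m'>1$. Choose $p\in\mathcal P$ with
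\[
\frac{\log m'}{\kappa m'}<p\le\frac{\log m'}{m'} .
\]
In \eqref{eq:supp}, split the integral according to whether $\log w$ exceeds $m'/2$. By Lemma~\ref{lem:log} and the choice of $p$,
\[
\sup_{P^\sigma}w^p\le C\delta^{-N}\big(e^{pm'/2}+e^{pm'}(m')^{-1/2}\big)\le C_1\delta^{-N}e^{pm'/2},
\]
where $C_1\ge1$ is universal. Hence
\[
m(\sigma)\le m'\Big(\frac12+\frac{\kappa\log(C_1\delta^{-N})}{\log m'}\Big).
\]
The right side is at most $\frac34m'$ if $m'>(C_1\delta^{-N})^{4\kappa}$. In the opposite case we use $m(\sigma)\le m'$. So, in all cases,
\[
m(\sigma)\le\tfrac34m(\sigma+\delta)+(C_1\delta^{-N})^{4\kappa}.
\]
Iterate along $\sigma_j=\frac14(1-\vartheta^j)$, with $\vartheta<1$ chosen so that $\frac34\vartheta^{-4\kappa N}<1$. Since $m(\frac14)$ is finite, this gives a universal bound on $m(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rest}]
The first estimate is \eqref{eq:sup2}. Let $Rr\le\frac12$, and let $m_1$ and $m_2$ be the infimum and the supremum of $f$ on $Q_{Rr}$. By Remark~\ref{rem:scale}, Theorem~\ref{thm:harnack} applies at scale $r$ to $f-m_1$ and to $m_2-f$. The sum of these functions is $m_2-m_1$. Adding the two inequalities, we get
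\[
m_2-m_1\le C\big(m_2-m_1-\osc_{Q_r}f\big).
\]
Thus $\osc_{Q_r}f\le(1-1/C)\osc_{Q_{Rr}}f$, and the second estimate follows by iteration.
\end{proof}

\section{Edges and corners of a polyhedron}\label{sec:poly}

Near a point $x_0\in\partial\Omega$, a convex polyhedron coincides with $x_0+\mathcal K$, where $\mathcal K$ is an open convex cone. After a rotation, $\mathcal K$ has the form \eqref{eq:graph}. Besides the results above, we use the interior H\"older estimate, which also holds with a bounded source term \cite{gimv}.

\subsection{Continuity}

\begin{proof}[Proof of Theorem \ref{thm:poly} (a) and (b)]
In case (a), we have $\mathcal K+\R v_0=\mathcal K$. Hence $v_0\cdot n=0$ and $\cR_x(v_0+v)=v_0+\cR_xv$ on $\partial\mathcal K$. It follows that $f(t_0+t,x_0+x+tv_0,v_0+v)$ is a solution in a small cylinder $Q_r$ over $\mathcal K$. Theorem~\ref{thm:rest} applies after scaling.

In case (b), the reflections in the facets of $\mathcal K$ generate a finite orthogonal group $G$, of which $\mathcal K$ is a fundamental domain \cite{coxeter}. Take $x_0=0$ and extend $f$ by $f(t,gx,gv)=f(t,x,v)$ for $g\in G$. Extend $A$ and $B$ by $gAg^{\mathsf T}$ and $gB$. This preserves \eqref{eq:ell}.

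For any test function $\phi$ supported near $x=0$, the function $\sum_{g\in G}\phi(t,gx,gv)$ satisfies \eqref{eq:spec} on $\partial\mathcal K$. Since $f$ is locally bounded, we may insert this function in \eqref{eq:green}, with $\beta$ equal to the identity on the range of $f$. The boundary term vanishes. So the extension solves \eqref{eq:main} in a full neighbourhood of $x=0$, and the interior estimate gives its H\"older continuity.
\end{proof}

\subsection{A discontinuous solution}

\begin{proof}[Proof of Theorem \ref{thm:poly} (c)]
Let $x_0$ lie in the relative interior of a face of codimension two whose dihedral angle $\omega$ satisfies $k\omega<\pi<(k+1)\omega$ for an integer $k\ge1$. Let $G$ be the group generated by the reflections in the two adjacent facets.

\smallskip\noindent
\textbf{Two conjugate velocities.} In the plane orthogonal to the face, the cone $\mathcal K$ is the sector of polar angles $0<\xi<\omega$. The group $G$ contains the reflection $\xi\mapsto2\pi-2k\omega-\xi$. Its axis $\xi=\pi-k\omega$ passes through $\mathcal K$. Hence $\mathcal K$ contains two distinct vectors $a,b$ in the same $G$-orbit.

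If a solution extends continuously to the boundary, then \eqref{eq:spec} holds for both facets at $x_0$. Thus $f(t,x_0,\cdot)$ is $G$-invariant, and
\begin{equation}\label{eq:conj}
f(t,x_0,-a)=f(t,x_0,-b).
\end{equation}
We construct a solution for which this is impossible.

Let $\chi(x)$ be a cut-off function with $\chi(x_0)=1$, supported in a ball that meets no other facet. Let $\psi_a,\psi_b\in C_c^\infty(-\mathcal K)$ have disjoint supports, with $\psi_a(-a)=\psi_b(-b)=1$. All three functions take values in $[0,1]$. Put $F_a=\chi\psi_a$ and $F_b=\chi\psi_b$. At the wall, both vanish where $v\cdot n<0$. Let $C_0>0$ bound $|v\cdot\nabla_xF-\Delta_vF|$ for $F=F_a$ and $F=F_b$, and set $\tau=1/(8C_0)$. Let $\Theta(t)$ be smooth and non-decreasing, equal to $0$ for $t\le0$ and to $1$ for $t\ge\tau$.

\smallskip\noindent
\textbf{Existence.} We solve
\begin{equation}\label{eq:forced}
Tf=\Delta_vf+\Theta'F_a\quad\text{for }t<3\tau,\qquad f=0\quad\text{for }t<0,
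\end{equation}
with specular reflection. Let $\mathcal H=L^2((0,3\tau)\times\Omega;H^1(\R^d))$. Consider the smooth compactly supported functions $\phi$ that vanish near $t=3\tau$ and satisfy \eqref{eq:spec}. For such $\phi$ and for $u\in\mathcal H$, put
\[
\mathcal E(u,\phi)=\int\big[u(\phi-T\phi)+\nabla_vu\cdot\nabla_v\phi\big].
\]
Then $\mathcal E(\phi,\phi)\ge\|\phi\|_{\mathcal H}^2$. The representation theorem of Lions \cite{lions} provides $u\in\mathcal H$ such that $\mathcal E(u,\phi)=\int e^{-t}\Theta'F_a\,\phi$ for all these $\phi$. The function $f=e^tu$, extended by zero to $t<0$, solves \eqref{eq:forced} in distributions.

Symmetrizing test functions as in the proof of (b), we see that the mirror extension of $f$ across the interior of any facet solves an equation with a bounded source. So $f$ is continuous up to the interior of each facet, and its trace satisfies \eqref{eq:spec}.

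\smallskip\noindent
\textbf{Barriers.} Lemma~\ref{lem:comparison}, applied to $-f$ and to $f-\Theta$, gives $0\le f\le\Theta$. For $t>0$, consider
\[
g_a=\Theta F_a-C_0t-f,\qquad g_b=f-\Theta(1-F_b)-C_0t .
\]
Both satisfy $Tg-\Delta_vg\le0$, by the choice of $C_0$ and because $F_a+F_b\le1$. Moreover $g_a\le\Theta F_a$ and $g_b\le\Theta F_b$. So their traces are non-positive where $v\cdot n<0$, and their positive parts tend to zero in $L^2$ as $t\downarrow0$. Lemma~\ref{lem:comparison} gives $g_a,g_b\le0$. At time $2\tau$ this reads
\[
F_a-\tfrac14\le f(2\tau,\cdot,\cdot)\le1-F_b+\tfrac14 .
\]
A continuous extension would therefore satisfy $f(2\tau,x_0,-a)\ge\frac34$ and $f(2\tau,x_0,-b)\le\frac14$, contradicting \eqref{eq:conj}. On the time interval $(\tau,3\tau)$ the source vanishes, so $f$ is the required solution.
\end{proof}

\section{Relaxation in a bounded domain}\label{sec:relax}

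In this section $\Omega$ is bounded, connected and Lipschitz.

\begin{lemma}[Global Harnack inequality]\label{lem:global}
For every $V>0$ there is $C=C(\Omega,V)$ such that every non-negative solution of \eqref{eq:kramers} and \eqref{eq:spec} in $(t_0,\infty)\times\Omega\times\R^d$ satisfies
\[
\sup_{\Omega\times B_V}f(t_0+\tfrac12)\le C\inf_{\Omega\times B_V}f(t_0+1).
\]
\end{lemma}

\begin{proof}
There are $L,\ell_0,\ell_1>0$ with two properties. In any ball of radius $\ell_0$ centred in $\overline\Omega$, the domain coincides, after a rigid motion, with a set \eqref{eq:graph}. Any two points of $\Omega$ are joined by a path in $\Omega$ of length at most $\ell_1$.

We may increase $V$, and so assume that $V>4\ell_1$. Let $\tau=1/(4J)$, with the integer $J$ so large that $R^3\tau V<\ell_0$ and $R^2\tau<\frac12$. By Theorem~\ref{thm:harnack} and Remark~\ref{rem:scale},
\[
f(t,x,v)\le C f(t+2\tau,x',v')
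\]
whenever $t\ge t_0+\frac12$, $x,x'\in\Omega$, $|x-x'|<\tau V$ and $v,v'\in B_V$. Cut a path into $J$ pieces of length at most $\ell_1/J<\tau V$, and apply this inequality $J$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relax}]
The function $W(t,v)=d+e^{-2t}(|v|^2-d)$ solves \eqref{eq:kramers} and \eqref{eq:spec}, and it is non-negative for $t\ge0$. Take $V^2=12d$. Let $\eps\in(0,1]$ be the inverse of the constant in Lemma~\ref{lem:global}, and put $b=\eps/(4d)$. Suppose that, for some $t_0>0$, $c\in\R$ and $m>0$,
\begin{equation}\label{eq:ind}
|f(t_0,x,v)-c|\le m(1+b|v|^2)\quad\text{in }\Omega\times\R^d .
\end{equation}

Consider the two solutions
\[
u_\pm=m\big(1+bW(t-t_0,v)\big)\pm(f-c).
\]
On bounded time intervals, their negative parts are bounded and have bounded support. These negative parts tend to zero pointwise as $t\downarrow t_0$. Lemma~\ref{lem:comparison} gives $u_\pm\ge0$ for $t>t_0$.

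Since $u_++u_-\ge2m$, Lemma~\ref{lem:global} shows that one of the two functions is at least $\eps m$ on $\Omega\times B_V$ at time $t_0+1$. Suppose it is $u_+$; the other case is symmetric. Put $c'=c+\eps m/2$. As $bW(1,v)\le\eps/4+be^{-2}|v|^2$, we get
\[
|f(t_0+1,x,v)-c'|\le
\begin{cases}
m\big(1-\frac\eps4+be^{-2}|v|^2\big)&\text{if }|v|<V,\\[2pt]
m\big(1+\frac{3\eps}4+be^{-2}|v|^2\big)&\text{if }|v|\ge V .
\end{cases}
\]
In the second case $\eps\le b|v|^2/3$. Since $e^{-2}+\frac13\le1-\frac\eps4$, we conclude that \eqref{eq:ind} holds at time $t_0+1$ with $c'$ and $(1-\frac\eps4)m$.

Start at $t_0=1$ with $c=0$ and $m=\|f\|_{L^\infty}$, and iterate. The constants $c$ converge geometrically to some $f_\infty$. The inequalities $u_\pm\ge0$ cover the intermediate times, and the range $t\le1$ is trivial.
\end{proof}

\appendix

\section{Traces and comparison}

The following arguments are standard in spirit, see \cite{mischler}. We give them because the wall is only Lipschitz.

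\begin{proof}[Proof of Lemma \ref{lem:trace}]
Since $v\cdot n\ne0$ almost everywhere, \eqref{eq:green} determines $\gamma f$. So the statement is local, and we may assume that $\Omega$ is an epigraph with Lipschitz constant $L$. Let $k_\eps(\tau,y)$ be a mollifier supported in $\{|\tau|<\eps,\ |y-2(1+L)\eps e_d|<\eps\}$, and set
\[
f_\eps(t,x,v)=\iint f(t+\tau,x+y,v)\,k_\eps(\tau,y)\,d\tau\,dy .
\]
Define $S_\eps$ and $s_\eps$ in the same way. For $x\in\overline\Omega$, only points $x+y\in\Omega$ are involved. Hence $f_\eps$ is smooth in $(t,x)$ up to the wall, with values in $H^1_v$. This convolution commutes with $T$ and $\nabla_v$, so $Tf_\eps=\nabla_v\cdot S_\eps+s_\eps$. By the divergence theorem, \eqref{eq:green} holds for $f_\eps$, and also for $f_\eps-f_{\eps'}$. Furthermore $f_\eps,\nabla_vf_\eps,S_\eps,s_\eps$ converge in $L^2$, locally up to the wall.

Take $\beta_0(r)=r^2/(1+r^2)$. For $f_\eps-f_{\eps'}$, the left side of \eqref{eq:green} tends to zero as $\eps,\eps'\to0$. The functions $\beta_0(f_\eps-f_{\eps'})\,v\cdot n$ are uniformly bounded on $\Sigma$, and smooth functions are dense in $L^1(\Sigma)$. So these functions tend to zero weakly-$*$ on compact parts of $\Sigma$. Testing against the sign of $v\cdot n$ shows that the boundary values of $f_\eps$ are Cauchy in measure. Call their limit $\gamma f$, and pass to the limit in \eqref{eq:green}. The last assertions are clear from the construction.
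\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $\Omega$ be a bounded Lipschitz domain, and let $B$ be bounded on bounded sets. Suppose that
\[
Tg=\Delta_vg+B\cdot\nabla_vg+s\quad\text{in }\mathcal Q=(t_0,t_1)\times\Omega\times\R^d,
\]
where $s\le0$ and $g,\nabla_vg,s$ are square integrable on bounded sets. Assume that $g_+\in L^2(\mathcal Q)$, that $B$ is bounded on $\{g>0\}$, and that $\|g_+(t)\|_{L^2}\to0$ as $t\downarrow t_0$. If $\gamma g$ satisfies \eqref{eq:spec}, or if $\gamma g\le0$ where $v\cdot n<0$, then $g\le0$.
\end{lemma}

\begin{proof}
Define $\beta$ by $\beta(0)=\beta'(0)=0$ and $\beta''(r)=\min(r_+,1)$. Then $\beta(r)\le r_+^2/2$ and $(\beta')^2\le2\beta\beta''$. Let $\eta=\eta(|v|)$ be a cut-off function equal to $1$ on $B_V$, with $|\nabla_v\eta|\le1$. Use \eqref{eq:green} with $\beta_k=k\tanh(\beta/k)$ and $\phi=\theta(t)\eta^2$, where $\theta\ge0$. Under either assumption on $\gamma g$, the boundary term is non-negative. Also $\beta_k'(g)s\le0$. Letting $k\to\infty$ and applying Young's inequality, we obtain
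\[
\frac d{dt}\iint\eta^2\beta(g)\le C\iint\beta(g)
\]
in distributions, with $C$ independent of $V$. Integrate from $t_0$ and let $V\to\infty$. Gronwall's lemma gives $\beta(g)=0$.
\end{proof}

\end{document}
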